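\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\bids}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{No-Overbidding is Free:\\
A Short Proof that Simultaneous Auctions are (almost) Efficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simultaneous item auction sells each item in its own sealed-bid auction,
although the bidders have values for bundles. \citet{FFGL13} proved that, for
independent subadditive valuations, every Bayes-Nash equilibrium attains
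$\frac12$ of the optimal expected welfare under first-price payments, and
$\frac14$ under second-price payments with strong or weak no-overbidding. We
give a short, self-contained proof in which one deviation yields all of these
bounds. It rests on the observation that a subadditive bidder who is charged his
entire bid can only gain by withdrawing from a set on which he overbids. Thus
no-overbidding comes for free, and the truncated price distributions of the
original proof are not needed. The proof uses no virtual type profiles, and it
allows any tie-breaking rule.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller with many items can avoid eliciting combinatorial preferences by
running one auction per item, all at the same time. The buyers must then express
their values for bundles through bids on single items, without knowing which of
those bids will win. The resulting loss in welfare is measured by the
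\emph{Bayesian price of anarchy} (BPoA), the largest ratio of the optimal
expected welfare to the expected welfare of a Bayes-Nash equilibrium.

\paragraph{Efficiency Without Complements.}
\citet{FFGL13} showed that this ratio is bounded by a constant when valuations
are subadditive and independently drawn. We reprove their two upper bounds, with
the same hypotheses and the same constants.

\begin{result}[\textbf{First price}]
Simultaneous first-price auctions with independent subadditive valuations have
BPoA at most $2$.
\end{result}

\begin{result}[\textbf{Second price}]
Simultaneous second-price auctions with independent subadditive valuations have
BPoA at most $4$, provided that each bidder is strongly or weakly no-overbidding.
\end{result}

The original proof has three parts. The first is a symmetry argument: a bidder
who bids an independent sample of the prices on a set wins half of its value in
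expectation. The second deals with the fact that the sample may overbid. Symmetry
requires the bid and the prices to have the same distribution, so the prices are
modified as well. Every price vector in the support is truncated on a maximal
set, the truncated vectors are shown not to overbid, the old and new price
distributions are compared, and the symmetry argument is repeated for the new
one. The third part chooses each bidder's target set from a virtual type profile,
and resamples his own type to make the bids independent of the targets.

We keep the first part and remove the other two. The symmetry argument gives a
bid that performs well even if the bidder must pay \emph{all} of it, whether he
wins or loses. Under this accounting, cancelling the bids on a set $T$ saves
their full sum and loses at most the value of $T$. So among the bids that perform
well, one with the smallest support cannot overbid. The prices are never
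modified, and the same bid is a legal deviation in both auctions and under both
no-overbidding assumptions. Moreover, we measure every bidder against a single
random vector, that of the highest bids. This gives a guarantee for all types and
all bundles at once, which can simply be summed over an optimal allocation.

\paragraph{Related Works}
The Bayesian analysis of item bidding goes back to \citet{CKS08}. For subadditive
bidders, the bounds preceding those of \citet{FFGL13} were logarithmic
\citep{BR11,HKMN11}. The first-price bound of $2$ is tight \citep{CKST13}. See
\citet{RST17} for a survey.

Several ingredients below are borrowed. The symmetry argument, which forms the
first paragraph of the proof of Lemma~\ref{lem:bid}, is due to \citet{FFGL13}. It
was adapted to multi-unit auctions by \citet{KMST13}. \citet{KST26} use it, with
the same perturbation by $\eps$ as here, for first-price and all-pay auctions
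with budgets. The idea of discarding a set whose prices exceed its value appears
in \citet{BR11} for fixed prices, and underlies the truncation described above.

Summing a per-bundle guarantee is also known. \citet{Thang17} recovers both bounds
by linear programming duality, with interim utilities as dual variables; his
feasibility step corresponds to the key claim of \citet{FFGL13}. \citet{CCW23}
prove a per-bundle guarantee for first-price and all-pay auctions and note that it
implies the welfare bound. Their guarantee is the analogue of our
inequality~\eqref{eq:bundle} with revenue in place of highest bids, and in that
form it fails for second-price auctions.

For the first-price bound alone, then, our argument is a streamlined arrangement
of known ideas. The step that we have not seen elsewhere is to impose
no-overbidding \emph{after} the symmetry argument, by minimality of the support.
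It removes the separate construction for second-price auctions, so that one proof
covers both results.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:bidding} contains the
argument, and Sections~\ref{sec:fpa} and~\ref{sec:spa} read off the two bounds.
Appendix~\ref{app:grid} treats discrete bids. No outside result is used in the
proofs.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Auctions and Equilibria}

\paragraph{Combinatorial Auctions.}
There are $n$ bidders and a set $[m]$ of items. The type of bidder $i$ is a
valuation $v_i\colon 2^{[m]}\to\R_+$, and the types $\vals=(v_1,\dots,v_n)$ are
drawn independently from known distributions. Let
$(\opt_1^{\vals},\dots,\opt_n^{\vals})$ be a welfare-maximizing allocation for
$\vals$. We write $\opt=\E\bigl[\sum_i v_i(\opt_i^{\vals})\bigr]$ and take this
quantity to be finite, so that the welfare ratio is defined.

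\paragraph{Item Bidding.}
Bidder $i$ submits a bid $b_i\in\R_+^m$. Each item goes to one of its highest
bidders, according to an arbitrary tie-breaking rule, and $W_i(\bids)$ denotes
the set won by $i$. For each item that he wins, a bidder pays his own bid in the
\emph{first-price} auction, and the highest competing bid in the
\emph{second-price} auction. His utility is his value minus his payment. For
vectors $x,p\in\R_+^m$ we write
\[
  x(S)=\sum_{j\in S}x(j)
  \qquad\text{and}\qquad
  \{x>p\}=\{j\in[m] : x(j)>p(j)\}.
\]
In both auctions, a bidder who bids $x$ pays at most $x([m])$.

\paragraph{Strategies and Equilibria.}
A strategy assigns to each type a distribution over bids. Given a strategy
profile, let $\bids$ be the resulting random bid profile. The bids $\bids_{-i}$
of the opponents of $i$ are independent of $v_i$, so every type of $i$ faces the
same distribution of them. Let $U_i(w)$ be the expected utility of bidder $i$
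when his type is $w$, and let $\sw=\E\bigl[\sum_i v_i(W_i(\bids))\bigr]$.

\begin{definition}
A strategy profile is a \emph{Bayes-Nash equilibrium} (BNE) if no type $w$ of any
bidder $i$ has a permitted bid whose expected utility against $\bids_{-i}$
exceeds $U_i(w)$. The \emph{BPoA} is the supremum of $\opt/\sw$ over all type
distributions and all their equilibria.
\end{definition}

\subsection{Subadditive Valuations}

All valuations are monotone and \emph{subadditive}. Together, these properties
say that
\[
  v(S)\le v(A)+v(B)\qquad\text{whenever } S\subseteq A\cup B .
\]

\subsection{Overbidding}
\label{sec:nob}

In the first-price auction all bids are permitted. In the second-price auction
each bidder is subject to one of the following restrictions
\citep{CKS08,FKL12,FFGL13}, which applies to his equilibrium bids and to his
deviations alike.

\begin{definition}
A bid $x$ is \emph{dominated} by a valuation $w$ if $x(T)\le w(T)$ for all
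$T\subseteq[m]$. A \emph{strongly no-overbidding} bidder of type $w$ is permitted
the bids dominated by $w$. A \emph{weakly no-overbidding} bidder $i$ of type $w$
is permitted the bids $x$ with $\E[x(W)]\le\E[w(W)]$, where $W=W_i(x,\bids_{-i})$
is the set that he wins.
\end{definition}

A dominated bid satisfies the weak condition for every realization of $W$. Hence
\emph{dominated bids are permitted in every case}, and under either restriction
\begin{equation}
\label{eq:nob}
  \E\bigl[b_i(W_i(\bids))\bigr]\le \E\bigl[v_i(W_i(\bids))\bigr].
\end{equation}

\section{Bidding Against Random Prices}
\label{sec:bidding}

We first consider one bidder who faces random prices, loses all ties, and is
charged his entire bid.

\begin{lemma}[\textbf{No-overbidding is free}]
\label{lem:bid}
Let $p$ be a random vector in $\R_+^m$ with finite mean $\bar p$. For every
subadditive valuation $w$, set $S\subseteq[m]$ and $\eps>0$, there is a bid $x$
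dominated by $w$ such that
\begin{equation}
\label{eq:good}
  \E\bigl[w(\{x>p\})\bigr]-x([m])\;\ge\;\tfrac12\,w(S)-\bar p(S)-\eps|S| .
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be an independent copy of $p$. The sets $A=\{j\in S: q(j)\ge p(j)\}$ and
$B=\{j\in S: p(j)\ge q(j)\}$ cover $S$ and have the same distribution, so
$\E[w(A)]\ge\frac12 w(S)$. The random bid equal to $q+\eps$ on $S$ and to $0$
elsewhere exceeds $p$ on $A$, and its expected total is $\bar p(S)+\eps|S|$. It
therefore satisfies~\eqref{eq:good} on average over $q$, so some bid
satisfies~\eqref{eq:good}.

Among all bids satisfying~\eqref{eq:good}, let $x$ have the fewest nonzero
coordinates. Suppose that $x(T)>w(T)$ for some set $T$, and change $x$ to zero on
$T$. The set $\{x>p\}$ loses only items of $T$, so its value falls by at most
$w(T)$, while $x([m])$ falls by more than $w(T)$. The new bid thus
satisfies~\eqref{eq:good} with fewer nonzero coordinates, a contradiction.
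\end{proof}

\subsection{From Bids to Welfare}

Fix a BNE of either auction. From now on $p$ is the random vector of highest bids,
$p(j)=\max_k b_k(j)$, and $\bar p=\E[p]$. Every item goes to a highest bidder,
so\footnote{This quantity is at most $\sw\le\opt$, and hence finite,
by~\eqref{eq:nob}. In a first-price equilibrium~\eqref{eq:nob} holds as well,
because bidding zero guarantees nonnegative utility.}
\begin{equation}
\label{eq:winning}
  \bar p([m])=\sum_i\E\bigl[b_i(W_i(\bids))\bigr].
\end{equation}

\begin{lemma}[\textbf{Utilities and highest bids cover half the optimum}]
\label{lem:cover}
At a BNE of either auction,
\[
  \sum_i\E[U_i(v_i)]+\bar p([m])\;\ge\;\tfrac12\,\opt .
\]
\end{lemma}

\begin{proof}
Fix a bidder $i$, a type $w$ of his, a set $S$ and $\eps>0$, and take the bid $x$
of Lemma~\ref{lem:bid}. It is dominated by $w$, so it is a permitted deviation.
Against $\bids_{-i}$ it wins every item of $\{x>p\}$, since
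$p(j)\ge\max_{k\ne i}b_k(j)$, and it pays at most $x([m])$. By independence,
conditioning on $v_i=w$ does not change the distribution of $\bids_{-i}$. Hence
$U_i(w)$ is at least the left side of~\eqref{eq:good}, and letting $\eps\to0$
gives
\begin{equation}
\label{eq:bundle}
  U_i(w)+\bar p(S)\;\ge\;\tfrac12\,w(S)\qquad\text{for all } i,\ w \text{ and } S .
\end{equation}
For each profile $\vals$, apply~\eqref{eq:bundle} with $w=v_i$ and
$S=\opt_i^{\vals}$, and sum over $i$. These sets are disjoint and $\bar p$ is a
fixed vector, so
$\sum_i U_i(v_i)+\bar p([m])\ge\frac12\sum_i v_i(\opt_i^{\vals})$. Now take the
expectation over $\vals$.
\end{proof}

\section{The Bound for First Price Auctions}
\label{sec:fpa}

\begin{theorem}
\label{thm:fpa}
For independent subadditive valuations, every BNE of the simultaneous first-price
auction satisfies $\sw\ge\frac12\opt$.
\end{theorem}

\begin{proof}
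By~\eqref{eq:winning}, $\bar p([m])$ is the expected revenue. Utilities and
revenue add up to welfare, so the left side in Lemma~\ref{lem:cover} equals $\sw$.
\end{proof}

\section{The Bound for Second Price Auctions}
\label{sec:spa}

\begin{theorem}
\label{thm:spa}
For independent subadditive valuations, if each bidder is strongly or weakly
no-overbidding, then every BNE of the simultaneous second-price auction satisfies
$\sw\ge\frac14\opt$.
\end{theorem}

\begin{proof}
Payments are nonnegative, so $\sum_i\E[U_i(v_i)]\le\sw$. By~\eqref{eq:nob}
and~\eqref{eq:winning}, also $\bar p([m])\le\sw$. The left side in
Lemma~\ref{lem:cover} is therefore at most $2\,\sw$.
\end{proof}

\appendix

\section{Discrete Bids}
\label{app:grid}

Equilibria are guaranteed to exist in a finite version of the game, so it is
useful to know what the proof gives there. Suppose that bids must be multiples of
a fixed $\eps>0$, possibly subject to a cap that is at least every value. Then $p$
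lies on this grid, and so does the random bid in the proof of
Lemma~\ref{lem:bid}. Choose $x$ with the fewest nonzero coordinates among the grid
vectors that satisfy~\eqref{eq:good}, ignoring the cap. Zeroing coordinates stays
on the grid, so $x$ is again dominated by $w$. In particular $x(j)\le w(\{j\})$,
so $x$ respects the cap.

We can no longer let $\eps\to0$, but the terms $\eps|\opt_i^{\vals}|$ sum to at
most $\eps m$. The same proofs therefore give $\sw\ge\frac12\opt-\eps m$ for
first-price auctions and $\sw\ge\frac14\opt-\frac12\eps m$ for second-price
auctions.

Some additive loss is unavoidable on a grid. Consider a first-price auction for
one item, with two bidders of values $0$ and $\eps$, in which ties favor the first
bidder. It is an equilibrium for both to bid zero, and its welfare is zero.

\end{document}
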